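\documentclass[11pt]{article}

\usepackage{amsmath, amssymb}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\lm}{\Lambda}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\J}{\mathcal{J}}
\renewcommand{\H}{\mathcal{H}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}

\newtheorem{dfn}{Definition}[section]
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{rmk}[dfn]{Remark}
\newtheorem{emp}[dfn]{Example}
\newenvironment{prf}{\noindent {\it Proof} \ }{\hfill $\Box$\medskip}

\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Global Flows of the Fractional Volterra Hierarchy}
\author{Claude}
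\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The fractional Volterra hierarchy is known to be commuting, Hamiltonian and tau-symmetric in the sense of formal power series in the dispersion parameter. We prove that these properties hold for actual solutions and for all times. If the two shifts are real and Diophantine, then every equation of the hierarchy has a unique global smooth solution for every smooth real periodic or quasi-periodic initial value, of arbitrary size. The flows commute and admit a tau function without zeros. When the sum of the shifts is Diophantine, the condition on the shifts is also necessary.
\end{abstract}

\section{Introduction}\label{sec-1}

Let $\mathcal{C}_g(s)$ be the Chern polynomial of the Hodge bundle over the moduli space $\overline{\mathcal{M}}_{g,n}$ of stable curves. The special cubic Hodge integrals are the numbers
\[\int_{\overline{\mathcal{M}}_{g,n}}\psi_1^{i_1}\cdots\psi_n^{i_n}\,\mathcal{C}_g(-p_1)\mathcal{C}_g(-p_2)\mathcal{C}_g(-p_3),
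\qquad \frac1{p_1}+\frac1{p_2}+\frac1{p_3}=0.\]
In order to describe the integrable hierarchy attached to them in \cite{DLYZ}, Liu, Zhang and Zhou \cite{LZZ} introduced the \emph{fractional Volterra hierarchy} (FVH). Put
\[\lm=e^{\e\p_x},\quad \Delta=\alpha+\beta,\quad \lm_1=\lm^\alpha,\quad \lm_2=\lm^\beta,\quad \lm_3=\lm^\Delta,\]
where $\alpha,\beta,\Delta$ are nonzero. The Lax operator and its two fractional powers are
\[L=\lm_2+e^u\lm_1^{-1},\qquad A_1=L^{\Delta/\beta},\qquad A_2=L^{\Delta/\alpha}.\]
Here $A_1$ is a Laurent series in $\lm_3^{-1}$ and $A_2$ is a Laurent series in $\lm_3$. The FVH consists of the equations
\begin{equation}
\e\frac{\p L}{\p t^{i,k}}=[B_{i,k},L],\qquad B_{1,k}=(A_1^k)_+,\quad B_{2,k}=-(A_2^k)_-,\quad k\ge1. \label{FVH}
\end{equation}
The subscripts $+$ and $-$ select the nonnegative and the negative powers of $\lm_3$, and $\Res$ will denote the coefficient of $\lm_3^0$. The first equation is
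\begin{equation}
\e\frac{\p u}{\p t^{1,1}}=P(e^u),\qquad P=\frac{(\lm_3-1)(1-\lm_1^{-1})}{\lm_2-1}. \label{first}
\end{equation}

The main theorem of \cite{LZZ} says that the equations \eqref{FVH} commute, are Hamiltonian and have a tau structure. The conjectured relation with Hodge integrals was then proved by Liu, Yang, Zhang and Zhou \cite{LYZZ}. Takasaki \cite{Tak} studied it through the lattice KP hierarchy, and Liu, Wang and Zhang \cite{LWZ} treated the limit that corresponds to linear Hodge integrals. Blot, Carlet, Makris and Shadrin \cite{BCMS} recently characterized this case among the Hodge hierarchies by the constancy of its Poisson bracket.

These results belong to the formal theory. Unless $\alpha/\beta$ is an integer, the operator $P$ is a series in $\e\p_x$ with a finite radius of convergence, so the formal theory does not produce a solution with a given initial value at a given $\e\ne0$. Special solutions are known, such as the solitons for real shifts in \cite{LZZ}. For non-real shifts, \eqref{first} is the ILW equation with discrete Laplacian, whose periodic special solutions were found by Shiraishi and Tutiya \cite{ST}. To our knowledge, no existence theorem was available for the Cauchy problem of the nonlocal equations \eqref{FVH} with real shifts, even for small data and short times.

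In this paper we solve this Cauchy problem for the whole hierarchy. Let $\alpha,\beta,\e$ be real. After rescaling $x$ and the times we may take $\e=1$. Fix $\nu\in\R^d$ and put
\[\T=\R^d/\Z^d,\qquad \A=C^\infty(\T,\R),\qquad (\lm^\gamma f)(\theta)=f(\theta+\gamma\nu).\]
An element $f\in\A$ represents the quasi-periodic function $x\mapsto f(x\nu)$, and $d=1$ is the periodic case. We write $\langle f\rangle$ for the mean of $f$ over $\T$.

\begin{dfn}
A real number $\gamma$ is called Diophantine if there are $c,m>0$ such that
\[\bigl|e^{2\pi\ii\gamma\, n\cdot\nu}-1\bigr|\ge c\,|n|^{-m}\quad\mbox{for all } n\in\Z^d\setminus\{0\}.\]
\end{dfn}

Any given nonzero $\alpha$ and $\beta$ are Diophantine for almost every $\nu$. If $\gamma$ is Diophantine, then the translation by $\gamma\nu$ is minimal on $\T$, and $\lm^\gamma-1$ is invertible on the elements of $\A$ with zero mean. A quotient $(\lm^{\gamma'}-1)/(\lm^\gamma-1)$ then acts on $\A$ as a Fourier multiplier, with the value $\gamma'/\gamma$ on constants. In Sec.\,\ref{sec-2} we define the coefficients of $A_1$ and $A_2$ as elements of $\A$ in the same way. Our main result is the following theorem.

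\begin{thm}\label{thm-main}
Let $\alpha$ and $\beta$ be Diophantine.
\begin{itemize}
\item[i)] For every $(i,k)$ and every $u_0\in\A$, the equation \eqref{FVH} has a solution $u\in C^\infty(\T\times\R,\R)$ with $u|_{t=0}=u_0$. It is the only smooth solution with this initial value on any time interval containing $0$. The flow $(t,u_0)\mapsto\Phi^{i,k}_t(u_0)$ is continuous from $\R\times\A$ to $\A$.
\item[ii)] The flows commute: $\Phi^{i,k}_t\circ\Phi^{j,l}_{t'}=\Phi^{j,l}_{t'}\circ\Phi^{i,k}_t$ for all $t,t'\in\R$.
\item[iii)] The flows are Hamiltonian, and each of them preserves all the Hamiltonians:
\[\frac{\p u}{\p t^{i,k}}=P\frac{\delta H_{i,k}}{\delta u},\qquad
H_{1,k}=\frac{\beta}{k\Delta}\langle\Res A_1^k\rangle,\quad H_{2,k}=\frac{\alpha}{k\Delta}\langle\Res A_2^k\rangle.\]
\item[iv)] Let $u(x;\mathbf t)$ be a joint solution of finitely many flows, restricted to the line $\theta=x\nu$. There is a smooth positive function $\tau(x;\mathbf t)$, defined for all real $x$ and $\mathbf t$, such that
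\begin{gather*}
(\lm_3-1)(1-\lm_1^{-1})\log\tau=u,\\
(\lm_3-1)\frac{\p\log\tau}{\p t^{i,k}}=\Res A_i^k,\qquad
\frac{\p^2\log\tau}{\p t^{i,k}\p t^{j,l}}=\Omega_{i,k;j,l},
\end{gather*}
where, as in \cite{LZZ},
\begin{align*}
\Omega_{1,k;j,l}&=\sum_{m=1}^k(1+\lm_3+\dots+\lm_3^{m-1})\left(\Res(\lm_3^{-m}A_1^k)\Res(A_j^l\lm_3^m)\right),\\
\Omega_{2,k;j,l}&=\sum_{m=1}^k(1+\lm_3+\dots+\lm_3^{m-1})\left(\Res(A_2^k\lm_3^{m})\Res(\lm_3^{-m}A_j^l)\right).
\end{align*}
\end{itemize}
If only $\beta$ is Diophantine, all statements hold for the first family of flows.
\end{thm}

The arithmetic condition cannot be removed.

\begin{thm}\label{thm-sharp}
Let $\Delta$ be Diophantine. If $\beta$ (respectively $\alpha$) is not Diophantine, then for all $u_0$ outside a meagre subset of $\A$ the $t^{1,1}$-equation (respectively the $t^{2,1}$-equation) has no $C^1$ solution with initial value $u_0$ on any time interval.
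\end{thm}

\begin{emp}
Take $\alpha=1.1$ and $\beta=1.9$, as in the soliton example of \cite{LZZ}, and let $d=1$, $\nu=\sqrt2$. Theorem \ref{thm-main} applies to all smooth real functions of period $1/\sqrt2$. Here $P$ is an unbounded Fourier multiplier.
\end{emp}

The $t^{1,k}$-equation contains $k$ nested inversions of $\lm_2-1$, so in general its vector field loses derivatives. The proof has three steps. We first conjugate $L$, to a finite order in $\lm_3^{-1}$, to an operator with constant coefficients. We then use the gauge freedom to turn the Lax equation for the remainder into a semilinear equation without loss of derivatives, which can be solved on any prescribed time interval. Finally we recover $u$ from a Birkhoff factorization. The positivity of $e^u$ and the minimality of the shift $\lm_2$ prevent this factorization from breaking down.

Several tools come from earlier work. The dressing of $L$ to a constant series $\kappa$ appears in \cite{ST}. Resonant points and their reality are central in Krichever's solution of the periodic KP-II problem \cite{Kr}, where they form a discrete set; here they are in general not discrete. The determinant of Sec.\,\ref{sec-4} and its finite order of vanishing are adapted from Segal and Wilson \cite{SW}. Global KdV and Toda flows for non-decaying data were obtained from the non-vanishing of such determinants in \cite{Ko, ZKX}. Those works rely on Weyl functions of self-adjoint operators, which $L$ does not provide. For small quasi-periodic data for KdV, see \cite{DG}.

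Sec.\,\ref{sec-2} defines the fractional powers and collects the algebraic identities. Sec.\,\ref{sec-3} solves the auxiliary Lax equation, and Sec.\,\ref{sec-4} solves the factorization problem. The two theorems are proved in Sec.\,\ref{sec-5}, and Sec.\,\ref{sec-6} lists some open questions.

\section{Fractional powers with quasi-periodic coefficients}\label{sec-2}

Until the proof of Theorem \ref{thm-sharp}, we assume that $\beta$ is Diophantine, and that $\alpha$ is Diophantine whenever $A_2$ occurs.

Let $\D$ be the ring of series $X=\sum_{j\le m}X_jS^j$ with $X_j\in\A$ and $Sf=\lm_3(f)S$. Thus $S$ is $\lm_3$ regarded as a symbol. Let $\sigma$ be the automorphism of $\D$ that applies $\lm_2$ to the coefficients. We write
\[w=e^u,\qquad K=1+wS^{-1},\qquad L=K\lm_2.\]
A Lax equation $\p_tL=[B,L]$ then reads $\p_tK=BK-K\sigma(B)$.

\begin{lem}\label{lem-dress}
For every $u\in\A$ there are $W=1+\sum_{j\ge1}W_jS^{-j}\in\D$ and a series $\kappa(z)=1+\sum_{j\ge1}\kappa_jz^{-j}$ with real constant coefficients such that
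\begin{equation}
K\sigma(W)=W\kappa(S). \label{dress}
\end{equation}
The series $\kappa$ is unique, and $\kappa_1=\langle w\rangle>0$. The operator $W$ is unique up to a right factor with constant coefficients. Every solution of \eqref{dress} modulo $O(S^{-N})$ agrees modulo $O(S^{-N})$ with an exact solution.
\end{lem}
\begin{prf}
With $W_0=1$, the coefficient of $S^{-j}$ in \eqref{dress} is
\[(\lm_2-1)W_j=\kappa_j+\sum_{i=1}^{j-1}\kappa_{j-i}W_i-w\,\lm_1^{-1}(W_{j-1}).\]
Taking the mean determines $\kappa_j$, and then $W_j$ is determined up to a constant. Right multiplication of $W$ by a constant series $1+O(S^{-1})$ preserves \eqref{dress} and realizes any choice of these constants.
\end{prf}

Since $L=W\kappa(S)\lm_2W^{-1}$, we define $L^\mu=W\kappa(S)^\mu\lm^{\mu\beta}W^{-1}$. In particular,
\[A_1=Wa(S)W^{-1},\qquad a(z)=z\,\kappa(z)^{\Delta/\beta}.\]
To define $A_2$, solve $(1-\lm_1^{-1})\varphi=u$ with $\varphi\in\langle u\rangle x/\alpha+\A$. Conjugation by $e^\varphi$ preserves the operators with coefficients in $\A$, and
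\begin{equation}
e^{-\varphi}Le^{\varphi}=\lm^{-\alpha}+e^{u^\sharp}\lm^{\beta}=:L^\sharp,\qquad u^\sharp=\frac{\lm_2-1}{1-\lm_1^{-1}}\,u. \label{sym}
\end{equation}
This is the Lax operator with parameters $(\alpha^\sharp,\beta^\sharp)=(-\beta,-\alpha)$, for which $S^\sharp=S^{-1}$. We put $A_2=e^\varphi A_1^\sharp e^{-\varphi}$.

\begin{rmk}
If $\e$ is restored and the shifts are expanded in $\e$, these operators become those of \cite{LZZ}. Indeed, the recursion above can be solved in Laurent series in $\e$. For either definition, the coefficient of $\e^iS^{-j}$ in $L^\mu\lm^{-\mu\beta}$ is a polynomial in $\mu$, and the definitions agree for positive integers $\mu$. The same argument applies to $A_2$ after removing the factor $e^{\mu u}$.
\end{rmk}

Since $A_i$ commutes with $L$, both families can be written as
\[\p_{t^{i,k}}L=[(A_i^k)_+,L]=-[(A_i^k)_-,L].\]
Comparing the powers of $S$ in these two expressions, we see that \eqref{FVH} is the single equation
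\begin{equation}
\frac{\p u}{\p t^{i,k}}=(1-\lm_1^{-1})\Res A_i^k=:X_{i,k}(u). \label{field}
\end{equation}
The map $u\mapsto u^\sharp$ is a linear automorphism of $\A$, and it takes $X_{2,k}$ to $-X^\sharp_{1,k}$. So statements about the first family carry over to the second.

\begin{lem}\label{lem-sato}
Suppose $\p_tK=CK-K\sigma(C)$, where $C=O(S^{-1})$ and all coefficients are smooth in $(\theta,t)$. Then $\kappa$ does not depend on $t$, and $W$ can be chosen so that $\p_tW=CW$.
\end{lem}
\begin{prf}
Solve the triangular system $\p_tW=CW$, starting from a solution of \eqref{dress} at $t=0$. The difference $K\sigma(W)-W\kappa|_{t=0}$ solves the same linear system with zero initial value.
\end{prf}

The next two lemmas transfer the algebra of \cite[Sec.\,3]{LZZ} to the present setting.

\begin{lem}\label{lem-omega}
We have $\Omega_{i,k;j,l}=\Omega_{j,l;i,k}$. Along smooth solutions of \eqref{field},
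\[\p_{t^{i,k}}\Res A_j^l=(\lm_3-1)\Omega_{i,k;j,l},\qquad \p_{t^{i,k}}\Omega_{j,l;m,n}=\p_{t^{j,l}}\Omega_{i,k;m,n}.\]
\end{lem}
\begin{prf}
Lemma \ref{lem-sato} with $C=-(A_i^k)_-$ gives $\p_{t^{i,k}}A_1=[B_{i,k},A_1]$. By \eqref{field}, $\langle u\rangle$ is conserved and $\p_{t^{i,k}}\varphi-\Res A_i^k$ is constant on $\T$. So the lemma also applies to $L^\sharp$, with $C=e^{-\varphi}\bigl((A_i^k)_+-\Res A_i^k\bigr)e^{\varphi}$, and gives $\p_{t^{i,k}}A_2=[B_{i,k},A_2]$. Thus $(A_1,A_2)$ solves the 2D Toda hierarchy.

It is therefore enough to prove the identities for that hierarchy, with the coefficients of $A_1,A_2$ and their shifts as independent variables. Expanding $\Res[B_{i,k},A_j^l]$ gives $(\lm_3-1)\Omega_{i,k;j,l}$. This residue is symmetric in $(i,k)$ and $(j,l)$: for $i\neq j$ this is visible in the formula, and for $i=j$ it follows from $\Res[A_i^k,A_i^l]=0$. Moreover the 2D Toda derivations commute \cite{UT}. Hence in each of the two remaining identities the difference of the two sides is a polynomial annihilated by $\lm_3-1$, that is, a constant. It vanishes at $A_1=S$, $A_2=S^{-1}$.
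\end{prf}

\begin{lem}\label{lem-ham}
We have $X_{i,k}=P\,\delta H_{i,k}/\delta u$.
\end{lem}
\begin{prf}
The functional $\langle\Res\,\cdot\,\rangle$ is a $\sigma$-invariant trace on $\D$. Hence $\delta H_{1,k}$ is the constant term of $a^k\delta\kappa/\kappa$. With $Z=\delta W\,W^{-1}$, equation \eqref{dress} gives
\[\delta K\,K^{-1}=W\frac{\delta\kappa}{\kappa}W^{-1}+Z-K\sigma(Z)K^{-1}.\]
Multiply by $A_1^k$ and take the trace. The last two terms cancel because $\sigma(A_1)=K^{-1}A_1K$. So $\delta H_{1,k}/\delta u=\Res(wS^{-1}C)$, where $C=K^{-1}A_1^k$. From $A_1^k=KC$ and $\sigma(A_1^k)=CK$ we get
\[(\lm_2-1)\Res A_1^k=\Res[C,wS^{-1}]=(\lm_3-1)\Res(wS^{-1}C),\]
which proves the case $i=1$. The substitution $u\mapsto u^\sharp$ takes $P$ to $-P^\sharp$ and $H_{2,k}$ to $H^\sharp_{1,k}$, which proves the case $i=2$.
\end{prf}

\section{Resonances and an auxiliary Lax equation}\label{sec-3}

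Fix $k\ge1$, $u_0\in\A$ and $t_0>0$. Let $K_0$, $W$, $\kappa$ correspond to $u_0$, with $\langle W_j\rangle=0$ for $j\ge1$. Put $N=2k+2$ and
\[\chi(z)=1+\sum_{j=1}^{N+k-1}\kappa_jz^{-j},\qquad V_0=1+\sum_{j=1}^{N+k-1}W_jS^{-j},\qquad b(z)=\bigl(a(z)^k\bigr)_+.\]
The real polynomial $b$ depends only on $\kappa_1,\dots,\kappa_k$, and $B_{1,k}=(Wb(S)W^{-1})_+$.

For $R\ge1$, let $\B=\B_R$ be the Banach algebra of two-sided series $\sum_{j\in\Z}X_jS^j$ with continuous real coefficients and finite norm $\sum_jR^j\sup|X_j|$. It is the direct sum of the subalgebras $\B_+$ and $\B_-$. A family of elements of $\B$ is called \emph{smooth} if its translates $X(\,\cdot+\theta)$ depend smoothly, in this norm, on $\theta$ and the parameters.

\begin{dfn}
A model of $u_0$ consists of a number $R$, such that $V_0$ is invertible in $1+\B_-$, and of smooth families in $\B$
\[\hat K(t,s)=\chi(S)+O(S^{-N}),\quad \hat B(t)=b(S)+O(S^{-2}),\quad \hat C(t,s)=S+O(S^{-2}),\]
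defined for $|t|<t_0$, $|s|<1$, such that $\hat K(0,0)=V_0^{-1}K_0\,\sigma(V_0)$ and
\begin{equation}
\p_t\hat K=\hat B\hat K-\hat K\sigma(\hat B)\quad\mbox{at } s=0,\qquad
\p_s\hat K=\hat C\hat K-\hat K\sigma(\hat C). \label{model}
\end{equation}
\end{dfn}

The variable $s$ is the time of the first flow, and it will be needed in Sec.\,\ref{sec-4}. The negative parts of $\hat B$ and $\hat C$ are free. We shall choose them so that \eqref{model} becomes semilinear.

Let $e_n=e^{2\pi\ii n\cdot\theta}$, and define $q_n$, $r_n$ by $\lm_3e_n=q_ne_n$, $\lm_2e_n=r_ne_n$. We expand an operator as $X=\sum_ne_nX_n(S)$, and regard $X_n$ as a series in $z$ or in $\zeta=1/z$. Put
\[b_n(z)=b(q_nz)-b(z),\qquad d_n(z)=r_n\chi(q_nz)-\chi(z).\]
For $\hat K=\chi+f$ and $\hat B=b+g$, the first equation of \eqref{model} becomes
\begin{equation}
\p_tf_n=b_nf_n-d_ng_n+\bigl(gf-f\sigma(g)\bigr)_n. \label{modes}
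\end{equation}
The term $b_nf_n$ can be cancelled by $d_ng_n$, except at the zeros of $d_n$.

\begin{lem}\label{lem-res}
There is $\delta\in(0,1)$ such that each $n$ with $q_n\ne1$ falls into one of the following two cases.
\begin{itemize}
\item[i)] The function $d_n$ has no zero in $|\zeta|\le\delta$. Then $|d_n|\ge\frac18\kappa_1\delta\,|q_n-1|$ for $|\zeta|\le\delta/2$.
\item[ii)] The function $d_n$ has exactly one zero $\zeta_n=1/z_n$ in $|\zeta|\le\delta$. In this disc $d_n=(q_n-1)(\zeta-\zeta_n)E_n$, where $E_n$ is holomorphic and $|E_n|\ge\kappa_1/4$. Moreover $|z_n|\le3\kappa_1/|r_n-1|$ and
\begin{equation}
q_nz_n=\bar z_n. \label{real}
\end{equation}
\end{itemize}
\end{lem}
\begin{prf}
We omit the index $n$ and write
\[d=(q-1)\,\chi(qz)\Bigl(\frac{r-1}{q-1}+h(\zeta)\Bigr),\qquad h(\zeta)=\frac{\chi(qz)-\chi(z)}{(q-1)\chi(qz)}.\]
Since $|q^{-j}-1|\le j|q-1|$, the functions $h$ are holomorphic and bounded near $\zeta=0$, uniformly in $q$. Also $h(0)=0$ and $h'(0)=-\kappa_1/q$. Choose $\delta$ so that $|\chi-1|\le1/2$ and $|h'+\kappa_1/q|\le\kappa_1/2$ for $|\zeta|\le2\delta$ and all $q$. In this disc
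\[\tfrac12\kappa_1|\zeta-\zeta'|\le|h(\zeta)-h(\zeta')|\le\tfrac32\kappa_1|\zeta-\zeta'|.\]
This gives the uniqueness of the zero and the two bounds in ii). If $|\frac{r-1}{q-1}+h(\zeta')|<\kappa_1\delta/4$ for some $|\zeta'|\le\delta/2$, then Rouch\'e's theorem gives a zero within distance $\delta/2$ of $\zeta'$. This proves i).

Finally, $\chi$ has real coefficients. Conjugating $r\chi(qz_n)=\chi(z_n)$ shows that $\bar q\bar z_n$ is also a zero of $d$. It has the same modulus as $z_n$, so it equals $z_n$.
\end{prf}

We call $n$ \emph{resonant} in case ii). By \eqref{real},
\begin{equation}
b_n(z_n)=b(\bar z_n)-b(z_n)=\ii\omega_n,\qquad \omega_n\in\R, \label{omega}
\end{equation}
and $\omega_n$ grows at most polynomially in $n$. For all other $n$ we put $\omega_n=0$.

\begin{thm}\label{thm-model}
For every $u_0$, $k$ and $t_0$ there exists a model.
\end{thm}
\begin{prf}
Let $R\ge4/\delta$. For $X_n=\sum_jX_{n,j}\zeta^j$ put $\|X_n\|=\sum_j|X_{n,j}|R^{-j}$, and let $\|X\|=\sum_n\|X_n\|$. This norm is submultiplicative and dominates the norm of $\B$. A function which is holomorphic and bounded by $c$ in $|\zeta|\le\delta/2$ has norm at most $2c$. The constants $C$ below do not depend on $n$ or $R$.

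\emph{The space.} Call a resonant $n$ \emph{near} if $|z_n|\le2R$, and \emph{far} otherwise. On series $f_n=O(\zeta^N)$ define the projection
\[\Pi_nf_n=\begin{cases}0,& n\mbox{ not resonant},\\ f_n,& n\mbox{ near},\\ f_n(\zeta_n)\,(\zeta/\zeta_n)^N,& n\mbox{ far}.\end{cases}\]
If $n$ is far and $f_n=O(\zeta^{N+j})$ with $j\ge0$, then
\begin{equation}
\|\Pi_nf_n\|\le(R/|z_n|)^j\,\|f_n\|. \label{proj}
\end{equation}
Let $\E$ be the Banach space of operators $f=O(S^{-N})$ with the norm
\[\|f\|_\E=\|f\|+\sum_{n\ \mathrm{far}}|z_n|^k\,\|\Pi_nf_n\|.\]
By \eqref{proj} with $j=k$,
\begin{equation}
\|f\|_\E\le2R^k\|f\|\quad\mbox{if } f=O(S^{-N-k}). \label{gain}
\end{equation}
Define $(\J f)_n=\ii\omega_n\Pi_nf_n$. The group $e^{t\J}$ acts on the $n$-th mode by $1-\Pi_n+e^{\ii\omega_nt}\Pi_n$. Since $\omega_n$ is real, it is strongly continuous on $\E$ and has norm at most $3$.

\emph{The gauge.} Define $g=\G f$ by
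\[g_n=\frac{b_nf_n-\ii\omega_n\Pi_nf_n}{d_n}\quad\mbox{if } q_n\ne1,\qquad g_n=0\quad\mbox{if } q_n=1.\]
We claim that
\begin{equation}
\G f=O(S^{k-N}),\qquad \|\G f\|\le CR^{k+1}\|f\|_\E. \label{gauge}
\end{equation}
The polynomials $\tilde b_n=b_n/(q_n-1)$ have degree at most $k$ and uniformly bounded coefficients, so the factor $q_n-1$ in $d_n$ cancels. For $n$ not resonant, the claim follows from Lemma \ref{lem-res}\,i). For $n$ resonant, \eqref{omega} gives
\[E_ng_n=-z\,z_n\,\frac{\tilde b_n(z)-\tilde b_n(z_n)}{z-z_n}\,\Pi_nf_n+\tilde b_n\,\frac{f_n-\Pi_nf_n}{\zeta-\zeta_n}.\]
The factor in front of $\Pi_nf_n$ is a polynomial in $z$ of degree at most $k$. Its norm is at most $CR|z_n|(R+|z_n|)^{k-1}$, which is bounded by $CR^{k+1}$ for near $n$ and by $CR|z_n|^k$ for far $n$. The second term occurs only for far $n$. Writing $f_n=\zeta^N\phi$, it equals
\[\tilde b_n\,\zeta^N\,\frac{\phi(\zeta)-\phi(\zeta_n)}{\zeta-\zeta_n}.\]
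Since $|\zeta_n|<1/(2R)$, the polynomial $(\zeta^j-\zeta_n^j)/(\zeta-\zeta_n)$ has norm at most $2R^{1-j}$. So the second term has norm at most $CR^{k+1}\|f_n\|$, and \eqref{gauge} follows.

\emph{The fixed point.} With $g=\G f$, equation \eqref{modes} becomes
\begin{equation}
\p_tf=\J f+Q(f,f),\qquad Q(f,\tilde f)=(\G f)\tilde f-\tilde f\,\sigma(\G f). \label{semi}
\end{equation}
We have $Q=O(S^{k-2N})$ and $2N-k\ge N+k$. So \eqref{gain} and \eqref{gauge} give
\begin{equation}
\|Q(f,\tilde f)\|_\E\le CR^{2k+1}\|f\|_\E\|\tilde f\|_\E. \label{bilinear}
\end{equation}
By the contraction principle applied to Duhamel's formula, an initial value of norm $\eta$ yields a solution of norm at most $6\eta$ on $|t|\le t_0$, provided that $Ct_0R^{2k+1}\eta\le1$.

Choose $R_0$ so that $\|V_0-1\|\le1/2$ for $R\ge R_0$. The initial value
\[f_0=V_0^{-1}K_0\,\sigma(V_0)-\chi(S)\]
is $O(S^{-N-k})$ by \eqref{dress}, and it has finite norm for $R=R_0$. Hence $\|f_0\|\le CR^{-N-k}$, and $\eta\le CR^{-2k-2}$ by \eqref{gain}. The condition above therefore holds when $R$ is large.

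We now repeat the construction with the polynomial $z$ in place of $b$, in the same space $\E$, for $|s|\le1$ and with initial value $f(t)$. After a further increase of $R$ this gives $\hat K(t,s)$ and $\hat C(t,s)$. All coefficients are real, because the construction is compatible with complex conjugation and $n\mapsto-n$.

\emph{Smoothness.} Let $\E_m$ be defined like $\E$, with the additional weight $(1+|n|)^m$. Then $f_0\in\E_m$ for all $m$. The proof of \eqref{bilinear} also gives
\[\|Q(f,\tilde f)\|_{\E_m}\le C_mR^{2k+1}\bigl(\|f\|_{\E_m}\|\tilde f\|_\E+\|f\|_\E\|\tilde f\|_{\E_m}\bigr).\]
By Gronwall's inequality the solutions stay in every $\E_m$, where they depend smoothly on their initial values. Since $\omega_n$ grows polynomially, $\J$ is continuous on $\bigcap_m\E_m$. The derivatives in $t$ and $s$ of all orders are then obtained from \eqref{semi}.
\end{prf}

\begin{rmk}\label{rmk-param}
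The proof gives two further facts. If $u_0$ runs over a convergent sequence in $\A$, then $\delta$, $R$ and the bounds on all derivatives of the model can be taken uniform. If $u_0$ depends smoothly on a parameter in a compact interval and $\kappa$ stays fixed, then $\E$, $\J$, $\G$ stay fixed, and the model depends smoothly on that parameter.
\end{rmk}

\section{Factorization and positivity}\label{sec-4}

Fix any model of $u_0$. Define a smooth family of invertible elements $M(t,s)\in\B$ by
\[M(0,0)=V_0^{-1},\qquad \p_tM=\hat BM\quad\mbox{at } s=0,\qquad \p_sM=\hat CM.\]
By \eqref{model}, the elements $\hat K\sigma(M)$ and $MK_0$ solve the same linear equations with the same initial value. So
\begin{equation}
\hat K\sigma(M)=MK_0. \label{inter}
\end{equation}

We call the point $(t,s)$ \emph{regular} if
\[M=V^{-1}Y,\qquad V^{\pm1}\in1+\B_-,\quad Y^{\pm1}\in\B_+.\]
The origin is regular. The map $(V,Y)\mapsto V^{-1}Y$ is injective, and its differential is invertible because $\B=\B_-\oplus\B_+$. It is therefore a diffeomorphism onto an open set, and it commutes with translations of $\T$. Hence the regular points form an open set, on which $V=1+\sum_{j\ge1}v_jS^{-j}$ and $Y$ are smooth families.

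\begin{lem}\label{lem-reg}
At a regular point we have $V\hat K\sigma(V)^{-1}=1+wS^{-1}$ with $w>0$, and the function $v=v_1$ satisfies
\begin{equation}
(\lm_2-1)v\le\kappa_1,\qquad \p_s\langle v\rangle=\tfrac12\bigl\langle(v-\lm_3v)^2\bigr\rangle. \label{two}
\end{equation}
On an interval of regular points $(t,0)$ containing the origin, $u=\log w$ solves the $t^{1,k}$-equation with initial value $u_0$.
\end{lem}
\begin{prf}
By \eqref{inter},
\[K:=V\hat K\sigma(V)^{-1}=YK_0\,\sigma(Y)^{-1}.\]
The first expression lies in $1+\B_-$, and the second contains no power below $S^{-1}$. So $K=1+wS^{-1}$, with $w=e^{u_0}Y_0/\lm_1^{-1}(Y_0)$ and $Y_0=\Res Y$. The real function $Y_0$ has no zero on $\T$, so $w>0$. The coefficient of $S^{-1}$ in $K\sigma(V)=V\hat K$ gives $w=\kappa_1-(\lm_2-1)v$, which proves the inequality.

Differentiating $Y=VM$ and separating the two parts, we obtain
\begin{equation}
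\p_tY=(Vb(S)V^{-1})_+Y\quad\mbox{at } s=0,\qquad \p_sY=(S+v-\lm_3v)\,Y. \label{Yeq}
\end{equation}
Thus $\p_sV=(S+v-\lm_3v)V-V\hat C$. Its coefficient of $S^{-1}$ is
\[\p_sv=(\lm_3-1)v_2+v\,(v-\lm_3v),\]
and taking the mean gives the identity in \eqref{two}.

Finally, $K\sigma(V)=V\chi(S)+O(S^{-N})$ and $N>k$. By Lemma \ref{lem-dress}, the operator $(Vb(S)V^{-1})_+$ is the operator $B_{1,k}$ of $u=\log w$. So \eqref{Yeq} gives $\p_tK=B_{1,k}K-K\sigma(B_{1,k})$.
\end{prf}

It remains to show that all points are regular. Let $\H=\H_-\oplus\H_+$ be the real Hilbert space of series $c=\sum_jc_jS^j$ with $\sum_jc_j^2R^{2j}<\infty$. For fixed $\theta\in\T$, the algebra $\B$ acts boundedly on $\H$ from the right by
\[S^i\cdot\sum_jX_jS^j=\sum_jX_j(\theta+i\Delta\nu)\,S^{i+j}.\]
Define $T=T(\theta,t,s)$ on $\H_-$ by $Tc=(cM)_-$. At a regular point $T$ is invertible, and
\begin{equation}
T^{-1}c=(cY^{-1})_-V,\qquad V_-(\theta)=-T^{-1}M_-(\theta). \label{Tinv}
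\end{equation}

\begin{lem}\label{lem-det}
There is a smooth real function $\Theta(\theta,t,s)$ with the following properties.
\begin{itemize}
\item[i)] $T$ is invertible if and only if $\Theta\ne0$.
\item[ii)] At regular points $v_1=-\p_s\log|\Theta|$.
\item[iii)] For fixed $(\theta,t)$, the function $s\mapsto\Theta$ has no zero of infinite order.
\end{itemize}
\end{lem}
\begin{prf}
For $c\in\H_-$ we have
\begin{align*}
(\p_tT)c&=T\bigl((c\hat B)_-\bigr)+\bigl((c\,b(S))_+M\bigr)_-\quad\mbox{at } s=0,\\
(\p_sT)c&=T\bigl((c\hat C)_-\bigr)+c_{-1}M_-(\theta).
\end{align*}
The last terms depend only on $c_{-1},\dots,c_{-k}$. Define invertible operators $\Gamma$ on $\H_-$ by $\Gamma=T^{-1}$ at $t=s=0$ and
\[\p_t(\Gamma c)=-\bigl((\Gamma c)\hat B\bigr)_-\quad\mbox{at } s=0,\qquad \p_s(\Gamma c)=-\bigl((\Gamma c)\hat C\bigr)_-.\]
Then $T\Gamma-1$ is an integral of operators that factor through a fixed projection of rank $k$. It is of trace class, and smooth in the trace norm. Put $\Theta=\det(T\Gamma)$. Property i) is clear. By \eqref{Tinv},
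\[\p_s\log|\Theta|=\tr\bigl(c\mapsto c_{-1}T^{-1}M_-(\theta)\bigr)=-v_1,\]
which is ii).

Suppose that the Taylor series of $\Theta$ at $s_0$ vanishes, and replace all functions of $s$ by their Taylor series. By taking a Schur complement, $T\Gamma$ is equivalent near $s_0$ to the direct sum of an identity operator and a finite square matrix. This matrix is singular over the field $\R((s-s_0))$. So there are nonzero series $c\in\H_-[[s-s_0]]$ and $\ell\in\H_-^*[[s-s_0]]$ with $Tc=0$ and $\ell\circ T=0$.

Put $Dc=\p_sc+c\hat C$. Then $\bigl((D^mc)M\bigr)_-=\p_s^m(cM)_-=0$ for all $m$. If $c_{-j}S^{-j}$ is the highest nonzero term of $c$, then the highest term of $D^mc$ is $c_{-j}S^{m-j}$. Applying $\ell$, and using $\ell\circ T=0$, we get
\[\sum_{i=0}^{m-j}(D^mc)_i\;\ell\bigl((S^iM)_-\bigr)=0,\qquad m\ge j.\]
Since $\R[[s-s_0]]$ has no zero divisors, induction gives $\ell((S^iM)_-)=0$ for all $i\ge0$. The same holds for $i<0$. So the lowest nonzero Taylor coefficient of $\ell$ annihilates $(\H M)_-$ at $s=s_0$. This space is $\H_-$ because $M$ is invertible, and we have a contradiction.
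\end{prf}

We call $(t,s)$ \emph{admissible} if $\Theta(\,\cdot\,,t,s)$ has no zero on $\T$. The admissible points form an open set containing the regular ones. On this set we put $v=-\p_s\log|\Theta|$. By continuity, \eqref{two} holds at every admissible point in the closure of the regular set.

\begin{lem}\label{lem-cont}
Consider an interval of regular points on the axis $s=0$ or on a line $t=\mathrm{const}$. If an end point of it is admissible, then this end point is regular.
\end{lem}
\begin{prf}
Near the end point $T^{-1}$ is bounded uniformly in $\theta$, so each $v_j$ is bounded by \eqref{Tinv}. The operators multiplying $Y$ in \eqref{Yeq} are polynomials in $S$ and in shifts of $v_1,\dots,v_k$, so they are bounded in $\B_+$. Hence $Y^{\pm1}$ have limits in $\B_+$, and $V^{\pm1}=(YM^{-1})^{\pm1}$ have limits in $1+\B_-$.
\end{prf}

We now use minimality. For a nonempty open set $J\subset\T$ there is $m_J$ such that every orbit of the translation by $\beta\nu$ meets $J$ within $m_J$ steps, both forward and backward. Summing along these two pieces of orbit, we obtain
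\begin{equation}
(\lm_2-1)\psi\le\kappa_1\ \mbox{ on } \T\quad\Longrightarrow\quad\sup_\T|\psi|\le\sup_J|\psi|+m_J\kappa_1. \label{trap}
\end{equation}

\begin{lem}\label{lem-line}
Fix $t$. Suppose that $(t,s)$ is admissible and satisfies \eqref{two} for all $s$ in an open interval with end point $s_*\in(-1,1)$. Then $(t,s_*)$ is admissible.
\end{lem}
\begin{prf}
Let $m\ge0$ be the minimum over $\theta$ of the order of vanishing of $\Theta$ at $s_*$. It is finite by Lemma \ref{lem-det}. Then $\Theta=(s-s_*)^m\tilde\Theta$, where $\tilde\Theta$ is smooth and is nonzero at some point $(\theta_0,s_*)$. The function
\[\psi=v+\frac{m}{s-s_*}=-\p_s\log|\tilde\Theta|\]
is bounded near $(\theta_0,s_*)$. By \eqref{two} and \eqref{trap}, it is bounded on all of $\T$ as $s\to s_*$ within the interval. Hence $v-\langle v\rangle$ is bounded. By the identity in \eqref{two}, $\langle v\rangle$ is bounded as well. So $v$ is bounded, and $\log|\Theta|$ stays bounded as $s\to s_*$.
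\end{prf}

\begin{thm}\label{thm-fact}
For every model, all points $(t,s)$ are regular.
\end{thm}
\begin{prf}
By Lemmas \ref{lem-cont} and \ref{lem-line}, if $(t,0)$ is regular then $(t,s)$ is regular for all $s$. Let $I$ be the maximal interval containing $0$ on which $(t,0)$ is regular, and suppose that it has an end point $t_*\in(-t_0,t_0)$. The line $t=t_*$ lies in the closure of the regular set.

By Lemma \ref{lem-det}\,iii) there is $(\theta_0,s_0)$ with $\Theta(\theta_0,t_*,s_0)\ne0$, and $v$ is bounded near $(\theta_0,t_*,s_0)$. By \eqref{trap}, $v$ is bounded for all $\theta\in\T$, for $t\in I$ near $t_*$ and for $s$ near $s_0$. Integrating in $s$ and letting $t\to t_*$, we obtain
\[|\Theta(\theta,t_*,s)|\le C\,|\Theta(\theta,t_*,s_0)|\quad\mbox{for all }\theta\mbox{ and all } s\mbox{ near } s_0.\]
If the right hand side vanished for some $\theta$, then $s\mapsto\Theta(\theta,t_*,s)$ would vanish on an interval, contrary to Lemma \ref{lem-det}\,iii). So $(t_*,s_0)$ is admissible.

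The relations \eqref{two} hold at all admissible points of the line $t=t_*$. By Lemma \ref{lem-line} the whole line is admissible. By Lemma \ref{lem-cont} the point $(t_*,0)$ is regular, which contradicts the maximality of $I$.
\end{prf}

\section{Proofs of the main results}\label{sec-5}

Theorems \ref{thm-model} and \ref{thm-fact}, with Lemma \ref{lem-reg}, give a smooth solution of the $t^{1,k}$-equation on $|t|<t_0$, where $t_0$ is arbitrary. We next prove uniqueness.

\begin{lem}\label{lem-uniq}
Two smooth solutions of the $t^{1,k}$-equation with the same initial value coincide. A smooth solution of the linearized equation with zero initial value vanishes.
\end{lem}
\begin{prf}
Let $u$ and $\tilde u$ be the two solutions, on a compact time interval, and let $B$, $\tilde B$ be their operators $B_{1,k}$. We apply Lemma \ref{lem-sato} with $C=-(WbW^{-1})_-$, which does not depend on the choice of $W$. It shows that both solutions have the same constant series $\kappa$, and that we may take
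\[\p_tW=BW-Wb,\qquad \p_t\tilde W=\tilde B\tilde W-\tilde Wb.\]
Put
\[U=W^{-1}\tilde W,\qquad F=W^{-1}(\tilde K-K)\sigma(\tilde W),\qquad G=W^{-1}(\tilde B-B)\tilde W.\]
Then $F=U\kappa-\kappa\sigma(U)$ and $\p_tU=[b,U]+G$. In Fourier modes this gives
\begin{equation}
F_n=-D_nU_n,\qquad \p_tF_n=b_nF_n-D_nG_n, \label{diff}
\end{equation}
where $D_n=r_n\kappa(q_nz)-\kappa(z)=d_n+O(\zeta^{3k+2})$. We denote by $F_{n,j}$ the coefficient of $\zeta^j$, and likewise for the other series. For resonant $n$ define
\[y_n=\zeta_n^{-k-1}\sum_{j=1}^{2k}F_{n,j}\,\zeta_n^j.\]
Let $\mathcal N(t)=\|\tilde u-u\|_{L^2}+\|y\|_{\ell^2}$. This is finite and continuous, since $z_n$ grows polynomially, and $\mathcal N(0)=0$. Below, $O(\mathcal N)$ refers to the norm of $L^2(\T)$ or $\ell^2$, with constants depending on the two solutions. Each coefficient of $F$ is $O(\mathcal N)$.

We claim that $(q_n-1)U_{n,j}=O(\mathcal N)$ for $j\le k$. For $n$ not resonant this follows from \eqref{diff} and Lemma \ref{lem-res}\,i). For $n$ resonant put $Z_n=-(q_n-1)E_nU_n$. Then $Z_{n,0}=0$, and $Z_{n,j-1}-\zeta_nZ_{n,j}=F_{n,j}$ for $1\le j\le k$. Hence
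\[Z_{n,j}=-\zeta_n^{k-j}y_n+\sum_{i=j+1}^{2k}F_{n,i}\,\zeta_n^{i-j-1}=O(\mathcal N).\]
Each Taylor coefficient of $1/E_n$ is bounded uniformly in $n$, so the claim follows.

By the claim, the coefficients of $[b,U]_+$ are $O(\mathcal N)$. Since
\[\tilde B-B=-\bigl(W[b,U]_+\tilde W^{-1}\bigr)_+,\]
each coefficient of $\tilde B-B$ and of $G$ is $O(\mathcal N)$. By \eqref{field}, $\p_t(\tilde u-u)=O(\mathcal N)$.

Let $F_n^\circ$ and $G_n^\circ$ be the parts of $F_n$ and $G_n$ of degree at most $2k$ in $\zeta$. Since $b_n$ and $G_n$ are $O(\zeta^{-k})$, truncating \eqref{diff} gives
\[\p_tF_n^\circ=b_nF_n^\circ-d_nG_n^\circ+\zeta^{k+1}\rho_n,\]
where $\rho_n$ is a polynomial in $\zeta$ of bounded degree with coefficients $O(\mathcal N)$. At $\zeta=\zeta_n$ this becomes $\p_ty_n=\ii\omega_ny_n+O(\mathcal N)$. Since $\omega_n$ is real, $\mathcal N(t)\le C\,|\int_0^t\mathcal N|$. So $\mathcal N=0$.

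For a solution $\eta$ of the linearized equation, take $\tilde u=u+\lambda\eta$ with $\lambda^2=0$. Lemmas \ref{lem-dress} and \ref{lem-sato} hold over $\R[\lambda]/(\lambda^2)$, and the same estimates apply to the coefficients of $\lambda$.
\end{prf}

\noindent{\it Proof of Theorem \ref{thm-main}} \
i) By \eqref{sym} it is enough to treat $i=1$. By Lemma \ref{lem-uniq}, the solutions for different $t_0$ fit together to a unique global solution.

Let $u_0^{(m)}\to u_0$ in $\A$. By Remark \ref{rmk-param}, the models of $u_0^{(m)}$ are bounded with all derivatives in one algebra $\B_R$. They contain no power of $S$ above $S^k$. By the Arzel\`a--Ascoli theorem, every subsequence therefore has a further subsequence that converges with all derivatives in $\B_{2R}$. The limit is a model of $u_0$. The corresponding elements $M$ converge. By Theorem \ref{thm-fact} and the smoothness of the factorization, so do the elements $V$. Hence the solutions converge in $C^\infty$, on compact time intervals, to the unique solution with initial value $u_0$.

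ii) By \eqref{sym} we may assume $i=1$. Lemma \ref{lem-omega} shows that the derivative of $X_{j,l}$ along $X_{1,k}$ is $(1-\lm_1^{-1})(\lm_3-1)\Omega_{1,k;j,l}$. This expression is symmetric, so the two vector fields commute. By Lemma \ref{lem-sato}, the series $\kappa$ is constant along $\Phi^{j,l}_{t'}(u_0)$. By Remark \ref{rmk-param}, the function $u=\Phi^{1,k}_t\Phi^{j,l}_{t'}(u_0)$ is smooth in $(\theta,t,t')$. Then $\p_{t'}u-X_{j,l}(u)$ solves the linearized $t^{1,k}$-equation and vanishes at $t=0$. By Lemma \ref{lem-uniq} it is zero, so $u=\Phi^{j,l}_{t'}\Phi^{1,k}_t(u_0)$.

iii) The Hamiltonian form is Lemma \ref{lem-ham}. The conservation of $H_{j,l}$ follows by taking the mean in Lemma \ref{lem-omega}.

iv) We label the chosen flows by $\mu,\mu'$, and write $A_\mu=A_i^k$ for $\mu=(i,k)$. For $\gamma\ne0$ the operator $\lm^\gamma-1$ is surjective on $C^\infty(\R)$: split the right hand side into two parts supported on half-lines, and sum their translates. So we can choose $\phi,\phi_\mu\in C^\infty(\R)$ with
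\[(\lm_3-1)(1-\lm_1^{-1})\phi=u|_{\mathbf t=0},\qquad (\lm_3-1)\phi_\mu=\Res A_\mu|_{\mathbf t=0}.\]
Define
\[\log\tau=\phi+\sum_\mu t^\mu\phi_\mu+\sum_{\mu,\mu'}t^\mu t^{\mu'}\int_0^1(1-\xi)\,\Omega_{\mu;\mu'}(x;\xi\mathbf t)\,\d\xi.\]
By Lemma \ref{lem-omega}, the Hessian of $\log\tau$ in $\mathbf t$ is $\Omega$. The second identity of iv) holds at $\mathbf t=0$, and by the same lemma its two sides have equal time derivatives. The first identity then follows from \eqref{field} in the same way. \hfill$\Box$

\medskip
\noindent{\it Proof of Theorem \ref{thm-sharp}} \
Let $\beta$ not be Diophantine. There are $n_j$, with $|n_j|\ge2$ strictly increasing, such that $|r_{n_j}-1|\le|n_j|^{-j}$. Equation \eqref{first} is understood as
\[(\lm_2-1)\p_tu=(\lm_3-1)(1-\lm_1^{-1})e^u.\]
If it has a $C^1$ solution, then the Fourier coefficients of $w=e^{u_0}$ satisfy
\[|q_n-1|\,|q_n-r_n|\,|\hat w(n)|\le C\,|r_n-1|.\]
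Since $|q_n-1|\ge c|n|^{-m}$, we obtain
\begin{equation}
\sup_j|n_j|^{j-2m}\,|\hat w(n_j)|<\infty. \label{thin}
\end{equation}
This condition defines a linear subspace of $\A$ which is a countable union of closed sets. It does not contain the smooth function $\sum_j|n_j|^{-j/2}\cos(2\pi n_j\cdot\theta)$. So it has empty interior and is meagre. The map $u_0\mapsto e^{u_0}$ is a homeomorphism of $\A$ onto an open subset of $\A$, and the first statement follows.

The $t^{2,1}$-equation is $\p_tu=(\lm_2-\lm_1^{-1})e^{\psi}$, where $\psi$ is a continuous solution of $(1-\lm_1^{-1})\psi=(1-\lm_2^{-1})u$. If $\alpha$ is not Diophantine, we choose $n_j$ for $\alpha$ as above. The existence of $\psi$ at $t=0$ then forces \eqref{thin} with $u_0$ in place of $w$. \hfill$\Box$

\section{Conclusion}\label{sec-6}

For real Diophantine shifts, the FVH is a family of complete commuting Hamiltonian flows on all smooth real quasi-periodic functions with the given frequencies. When $\alpha+\beta$ is Diophantine, this holds if and only if $\alpha$ and $\beta$ are Diophantine. The existence proof uses only $3k+1$ coefficients of the dressing operator for the $k$-th flow. No convergence of the series $W$ or $A_1$ is required, and this is why neither a KAM iteration nor a smallness assumption appears.

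Several questions remain open. The argument of Sec.\,\ref{sec-4} gives no rate of growth in time, and we do not know whether the solutions stay bounded or when they are almost periodic in time. We have not treated decaying data on the line, where the poles of $P$ lie in the continuous spectrum of $\p_x$. Our results also make no statement about the convergence of the generating series of Hodge integrals, whose initial value is not quasi-periodic.

\end{document}
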